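\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\zp{\Z/p\Z}
\newcommand\la{\lambda}
\newcommand\sm{\setminus}
\newcommand\calb{\mathcal B}
\newcommand\Ab{\operatorname{Ab}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\spe[1]{\operatorname{S}^{#1}}

\title{A short proof of the Ellers--Murray conjecture\\for ribbon blocks and belt blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. Ellers and Murray conjectured that the blocks of the centraliser of $kS_l$ in $kS_m$ are labelled by pairs of $p$-cores. Fayers and Putignano proved this for ribbon blocks and belt blocks, where the labelling skew-partitions have no repeated residue. We give a short proof of their theorem, in which both families are handled by one lemma about cutting and joining hooks.
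\end{abstract}

\tableofcontents

\section{Introduction}

Given a subgroup $H$ of a finite group $G$ and a field $k$, the elements of $kG$ that commute with $H$ form the \emph{centraliser algebra} $kG^H$. Ellers studied these algebras in a search for generalisations of Alperin's Weight Conjecture; see \cite{em04} and the references there. They are semisimple in characteristic zero, but in characteristic $p$ even their blocks are hard to find.

For $G=S_m$ and $H=S_l$, the centraliser algebra has a family of \emph{Specht modules} labelled by skew-partitions $\mu\sm\la$, with $\mu$ a partition of $m$ and $\la$ a partition of $l$. The skew-partitions for which $\mu$ and $\la$ have prescribed $p$-cores form a \emph{combinatorial block}. Ellers and Murray \cite{em} observed that a combinatorial block is a union of blocks, and showed that it is a single block when $m-l\leqslant3$. The conjecture that this always holds is stated as Conjecture~\ref{conj} below. Fayers and Putignano \cite{fp} proved the following case, which is our subject.

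\begin{mainthm}
Suppose that the skew-partitions in a combinatorial block have no two nodes of the same $p$-residue. Then their Specht modules all lie in one block of $kS_m^{S_l}$.
\end{mainthm}

Such a combinatorial block is called a \emph{belt block} if every residue occurs, and a \emph{(generalised) ribbon block} otherwise. The proof in \cite{fp} defines a distance between shapes and, given two shapes, constructs a third which is closer to both by a sequence of bead moves in several stages. For belt blocks it also constructs a family of modules for the degenerate affine Hecke algebra, and needs further abacus arguments for shapes at distance zero that have no common composition factor.

Our proof has two steps. First, when the residues are distinct, a single residue sequence determines a simple module (Proposition~\ref{word}), so no simple modules have to be constructed. Second, we compare each shape with a fixed pattern read off from the cores, rather than with another arbitrary shape. Keeping one of $\la,\mu$ fixed, we remove the discrepancies by a short induction (Lemma~\ref{key}). This applies to ribbon blocks and belt blocks alike.

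Several ingredients come from earlier work. The use of residue sequences and the bead count in Lemma~\ref{count} are from \cite{em}. Recording a shape by orienting the edges of a cycle, and altering it by moving hooks on the abacus, are from \cite{fp}. Proposition~\ref{word} adapts a classical argument for principal series with regular central character, which goes back to Rodier \cite{rodier}; see \cite{ram} for the Hecke algebra setting. Our contribution is Lemma~\ref{key} and the way it is applied. We use none of the results of \cite{fp}, and we make no claim about blocks with repeated residues.

\section{Background and notation}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$ is a complete discrete valuation ring with residue field $k$ and with field of fractions $\F$ of characteristic zero. We fix integers $0\leqslant l\leqslant m$ and put $n=m-l$. An integer used as a residue is read modulo $p$, and $[x,y]$ denotes an interval of integers.

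\subsection{Partitions and skew-partitions}

We identify a partition with its Young diagram, drawn in the English convention. The node in row $r$ and column $s$ has \emph{content} $s-r$, and its \emph{residue} is its content modulo $p$. A \emph{skew-partition} $\mu\sm\la$ is a pair of partitions $\la\subseteq\mu$, drawn as the set of nodes of $\mu$ outside $\la$. We always take $|\la|=l$ and $|\mu|=m$. The \emph{$p$-content} of $\mu\sm\la$ is the multiset of residues of its nodes.

A \emph{standard tableau} numbers the nodes of $\mu\sm\la$ with $1,\dots,n$, increasing along rows and down columns. If $a_t$ is the residue of the node numbered $t$, we call $(a_1,\dots,a_n)$ a \emph{word} of $\mu\sm\la$.

\subsection{The abacus and $p$-cores}\label{secab}

We recall some standard facts from \cite[Section 2.7]{jk}. For a partition $\nu$, the elements of
\[
\Ab(\nu)=\{\nu_r-r\mid r\geqslant1\}
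\]
are called \emph{beads}, and the other integers are \emph{spaces}. Adding a node of content $y$ moves a bead from $y-1$ to $y$.

Define a \emph{hook} of an arbitrary set $A\subseteq\Z$ to be an interval $[x,y]$ with $x<y$, $x\in A$ and $y\notin A$. The hooks of $\Ab(\nu)$ correspond to the rim hooks that can be added to $\nu$, and the hooks of $\Z\sm\Ab(\nu)$ to the rim hooks that can be removed from $\nu$. In both cases the rim hook has contents $x+1,\dots,y$. For $x<z<y$, its node of content $z+1$ is directly above its node of content $z$ if $z$ is a bead, and directly to the right of it if $z$ is a space.

For $j\in\Z$, define $c_j(\nu)$ by requiring that, for all large $N$, there are exactly $N+c_j(\nu)$ beads of the form $j+tp$ with $t\geqslant-N$. The $p$-core of $\nu$ is found by moving beads from $x$ to $x-p$ for as long as possible. So two partitions have the same $p$-core if and only if they have the same numbers $c_j$. If $\mu\sm\la$ has $n_j$ nodes of residue $j$, then
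\begin{equation}\label{charge}
c_{j+p}(\nu)=c_j(\nu)-1,\qquad c_j(\mu)=c_j(\la)+n_j-n_{j+1}.
\end{equation}
Since the $n_j$ sum to $n$, it follows that any two of the $p$-core of $\la$, the $p$-core of $\mu$ and the $p$-content of $\mu\sm\la$ determine the third.

A \emph{translate} of an interval will always mean a translate by a multiple of $p$.

\begin{lemma}\label{count}
Let $i<j$. If $c_i(\nu)>c_j(\nu)$, then some translate of $[i,j]$ is a hook of $\Ab(\nu)$. If $c_i(\nu)<c_j(\nu)$, then some translate of $[i,j]$ is a hook of $\Z\sm\Ab(\nu)$.
\end{lemma}

\begin{proof}
Take $N$ large. In the first case there are more $t\geqslant-N$ with $i+tp$ a bead than with $j+tp$ a bead. So for some $t$, the first is a bead and the second is a space. The second case is the same with $i$ and $j$ interchanged.
\end{proof}

\subsection{The centraliser algebra}\label{secalg}

For a commutative ring $K$, let $C^K$ be the centraliser of $KS_l$ in $KS_m$, and write $C=C^k$. The sums of the $S_l$-conjugacy classes in $S_m$ form a basis of $C^K$, so $C=k\otimes_RC^R$. The centres of $kS_l$ and $kS_m$ generate a central subalgebra $Z$ of $C$. The algebra $C$ also contains the symmetric group $W$ on $\{l+1,\dots,m\}$ and the pairwise commuting \emph{Jucys--Murphy elements}
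\[
L_j=(1\ j)+\dots+(j-1\ j)\qquad(l<j\leqslant m).
\]
We quote two standard facts, both of which can be found in \cite[Chapter 2]{kl}.

\begin{itemize}
\item[(A)] (Olshanski; \cite[Proposition 2.1.1]{kl}.) The algebra $C$ is generated by $Z$, $W$ and $L_{l+1},\dots,L_m$.
\item[(B)] (Young's seminormal form.) The algebra $C^\F$ is split semisimple, and its simple modules are the spaces $\Hom_{\F S_l}(\spe\la,\spe\mu)$ for skew-partitions $\mu\sm\la$, where $\spe\la$ and $\spe\mu$ are the usual Specht modules. This space has a basis indexed by the standard tableaux of $\mu\sm\la$, and $L_{l+t}$ multiplies each basis vector by the content of the node numbered $t$.
\end{itemize}

Choose a $C^R$-lattice in the module in (B). Its reduction to $k$ is the \emph{Specht module} $\spe{\mu\sm\la}$ for $C$. Intersecting the lattice with the flag given by the basis in (B), we see that $L_{l+1},\dots,L_m$ act triangularly on $\spe{\mu\sm\la}$, with the words of $\mu\sm\la$ as their sequences of eigenvalues.

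A central idempotent of $C$ lifts to an idempotent $f$ of $C^R$, because $R$ is complete. This lift is central, since $fC^R(1-f)$ and $(1-f)C^Rf$ reduce to zero and hence are zero. So $f$ acts as $0$ or $1$ on each simple $C^\F$-module, and as $1$ on at least one of them if $f\neq0$. Therefore each Specht module lies in a single block of $C$, and each block contains a Specht module.

\subsection{Combinatorial blocks}

A \emph{combinatorial block} $\calb$ is a non-empty set consisting of all the skew-partitions $\mu\sm\la$ for which $\mu$ and $\la$ have given $p$-cores. By the Brauer--Robinson theorem \cite[6.1.21]{jk}, the blocks of a symmetric group are labelled by $p$-cores. So $\calb$ determines block idempotents $e$ of $kS_m$ and $e'$ of $kS_l$. The central idempotent $ee'$ of $C$ acts as $1$ on the Specht modules labelled by $\calb$, and as $0$ on all others. Hence Specht modules from different combinatorial blocks lie in different blocks.

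\begin{conj}[Ellers--Murray]\label{conj}
The Specht modules labelled by a combinatorial block $\calb$ all lie in one block of $C$. Equivalently, $ee'$ is a primitive central idempotent of $C$.
\end{conj}

The second formulation shows that the choice of $k$-form of the Specht modules is immaterial. By \eqref{charge}, all members of $\calb$ have the same $p$-content and the same numbers $c_j(\la)$ and $c_j(\mu)$.

\section{Ribbon blocks and belt blocks}

From now on $\calb$ is a combinatorial block whose $p$-content has no repetitions, and so is a subset $I$ of $\zp$. For $X,Y\in\calb$ we write $X\sim Y$ if $\spe X$ and $\spe Y$ lie in the same block.

\subsection{Common words}

\begin{propn}\label{word}
If $X,Y\in\calb$ have a word in common, then $X\sim Y$.
\end{propn}

\begin{proof}
Let $(a_1,\dots,a_n)$ be the common word, and let $\Gamma$ be the commutative subalgebra of $C$ generated by $Z$ and $L_{l+1},\dots,L_m$. The algebra $Z$ acts on $\spe X$ and $\spe Y$ by the same scalars, given by the central characters of $e$ and $e'$. So as $\Gamma$-modules, $\spe X$ and $\spe Y$ have a common one-dimensional composition factor $\chi$, on which $L_{l+t}$ acts as $a_t$.

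Each of $\spe X,\spe Y$ therefore has a $C$-composition factor $D$ whose restriction to $\Gamma$ involves $\chi$. As $\Gamma$ is commutative, $\chi$ embeds in $D$, so $D$ is a quotient of $M=C\otimes_\Gamma\chi$. It suffices to show that $\chi$ occurs at most once in $M$, for then the two modules $D$ are isomorphic.

The transposition $s_j=(j\ j+1)$ satisfies $L_{j+1}s_j=s_jL_j+1$ and $L_js_j=s_jL_{j+1}-1$, and commutes with the other $L_i$. By induction on the Coxeter length of $w\in W$,
\[
L_jw=wL_{w^{-1}(j)}+(\text{a linear combination of elements of $W$ shorter than $w$}).
\]
With (A) this gives $C=\sum_{w\in W}w\Gamma$, so the vectors $w\otimes1$ span $M$. Adjoining them one at a time in order of length gives a filtration of $M$ by $\Gamma$-submodules with factors of dimension at most $1$. On the factor for $w$, the elements $L_{l+1},\dots,L_m$ act by $a_1,\dots,a_n$ permuted by $w$. The $a_t$ are distinct, so only $w=1$ can give $\chi$.
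\end{proof}

Let $X\in\calb$. Call a residue $j$ \emph{vertical} in $X$ if $X$ has a node of residue $j$ with another node of $X$ directly above it, and \emph{horizontal} if $X$ has a node of residue $j$ with another node of $X$ directly to its right. In either case the other node is the unique node of residue $j+1$, so $j$ cannot be both. All remaining elements of $\zp$ are \emph{free} in $X$. The words of $X$ are exactly the orderings of $I$ in which $j+1$ precedes $j$ for every vertical $j$, and $j$ precedes $j+1$ for every horizontal $j$.

We say that a set $V\subseteq\zp$ \emph{fits} $X$ if it contains every vertical residue of $X$ and no horizontal one.

\begin{lemma}\label{fit}
Let $X,Y\in\calb$. Each of the following conditions implies that $X\sim Y$.
\begin{enumerate}
\item Some non-empty proper subset $V$ of $\zp$ fits both $X$ and $Y$.
\item No residue is vertical in one of $X,Y$ and horizontal in the other, and some residue $a$ is free in both.
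\end{enumerate}
\end{lemma}

\begin{proof}
For (1), draw an arrow $j+1\to j$ for each $j\in V$, and an arrow $j\to j+1$ for each $j\notin V$. Both directions around the cycle occur, so there is no directed cycle, and we can order $\zp$ totally so that all arrows point forwards. Restricting this order to $I$ gives a common word of $X$ and $Y$, and Proposition~\ref{word} applies.

For (2), apply (1) to the set of residues that are vertical in $X$ or $Y$, or to $\{a\}$ if there are none.
\end{proof}

\subsection{Chains of hooks}

Fix a set $A\subseteq\Z$ and integers $a<b$. An \emph{$[a,b]$-chain} in $A$ consists of a subdivision $a=j_0<j_1<\dots<j_s=b$ and, for each piece $[j_{r-1},j_r]$, a translate of that piece which is a hook of $A$. An integer in the interior of a piece is \emph{marked} $\bullet$ if the corresponding integer in the hook lies in $A$, and $\circ$ if not. The integers $j_0,\dots,j_s$ are unmarked. Two $[a,b]$-chains are \emph{compatible} if no integer is marked $\bullet$ in one and $\circ$ in the other.

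Chains can be cut and joined. If $i$ is marked $\circ$, then the part of the chain up to $i$ is an $[a,i]$-chain. If $j$ is marked $\bullet$, then the part from $j$ onwards is a $[j,b]$-chain. Any chains on consecutive intervals can be concatenated.

Given $U\subseteq[a,b]$, a \emph{fault} of a chain is an integer in $U$ marked $\circ$, or an integer outside $U$ marked $\bullet$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Suppose that $a\in U$ and $b\notin U$, and that some translate of $[i,j]$ is a hook of $A$ whenever $a\leqslant i<j\leqslant b$ with $i\in U$ and $j\notin U$. Then there is an $[a,b]$-chain without faults. Moreover, every $[a,b]$-chain is joined to a chain without faults by a sequence of chains in which consecutive terms are compatible.
\end{lemma}

\begin{proof}
We use induction on $b-a$. By hypothesis there is a chain consisting of a single hook. So it is enough to show that every chain with a fault is compatible with a chain having fewer faults.

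List $a$, the faults and $b$ in increasing order. The list starts in $U$ and ends outside $U$, so it has consecutive terms $i<j$ with $i\in U$ and $j\notin U$. Since there is a fault, $[i,j]$ is shorter than $[a,b]$. By induction there is an $[i,j]$-chain without faults, with respect to $U\cap[i,j]$.

Now $i$ equals $a$ or is marked $\circ$, and $j$ equals $b$ or is marked $\bullet$. So we may cut out the part of our chain between $i$ and $j$, and insert the $[i,j]$-chain in its place. The marks outside $[i,j]$ do not change, $i$ and $j$ are unmarked in the new chain, and neither chain has a fault strictly between $i$ and $j$. Hence the two chains are compatible. At least one of $i,j$ was a fault, so the new chain has fewer faults.
\end{proof}

We now apply this to skew-partitions.

\begin{propn}\label{straighten}
Let $X=\mu\sm\la\in\calb$ and $a<b\leqslant a+p$. Suppose that the residues $a+1,\dots,b$ lie in $I$, that $a$ and $b$ are free in $X$, and that we are in one of the following cases:
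\begin{enumerate}
\item $c_a(\la)>c_b(\la)$, and $V=\{j\mid a<j<b,\ c_j(\la)\geqslant c_a(\la)\}$;
\item $c_a(\mu)<c_b(\mu)$, and $V=\{j\mid a<j<b,\ c_j(\mu)>c_a(\mu)\}$.
\end{enumerate}
Then $X\sim X'$ for some $X'\in\calb$ with the following properties. The residues $a$ and $b$ are free in $X'$, and the nodes with residues other than $a+1,\dots,b$ are the same in $X'$ as in $X$. For $a<j<b$, if $j$ is vertical in $X'$ then $j\in V$, and if $j$ is horizontal in $X'$ then $j\notin V$.
\end{propn}

\begin{proof}
The nodes of $X$ have distinct contents, so each connected component of $X$ is a rim hook, which can be added to $\la$ and removed from $\mu$. Since $a$ and $b$ are free, the nodes of residues $a+1,\dots,b$ form a union of components.

In case (1), put $A=\Ab(\la)$. By Section~\ref{secab}, these components form an $[a,b]$-chain in $A$, where $\bullet$ means vertical, $\circ$ means horizontal and unmarked means free.

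We claim that replacing this chain by any other $[a,b]$-chain in $A$, and keeping the other components, gives a member of $\calb$ to which the same description applies. Indeed, we obtain a collection of hooks $[x,y]$ of $A$ whose sets of contents $[x+1,y]$ are pairwise disjoint. One hook cannot end where another begins, since hooks begin in $A$ and end outside $A$. So nodes of different rim hooks have contents differing by at least $2$, and are not adjacent. Adding all these rim hooks to $\la$ gives a union of Young diagrams, hence a partition $\mu'$, and they are the components of $\mu'\sm\la$. This skew-partition has $p$-content $I$, so it lies in $\calb$ by \eqref{charge}. This proves the claim.

The residue $a$ is free in all these skew-partitions. So by Lemma~\ref{fit}(2), compatible chains give Specht modules in the same block. By Lemma~\ref{count}, the set $U=\{j\in[a,b]\mid c_j(\la)\geqslant c_a(\la)\}$ satisfies the hypothesis of Lemma~\ref{key}. The resulting chain without faults gives $X'$.

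In case (2) we keep $\mu$ fixed and remove rim hooks from it. The same argument applies with $A=\Z\sm\Ab(\mu)$ and $U=\{j\in[a,b]\mid c_j(\mu)\leqslant c_a(\mu)\}$. The only differences are that the new inner partition is an intersection of Young diagrams, and that $\bullet$ now means horizontal and $\circ$ vertical.
\end{proof}

\begin{eg}
Let $p=5$ and $X=(5^2)\sm(5)$, and take $[a,b]=[-2,3]$. Here $A=\{4,-2,-3,\dots\}$ and $U=\{-2,-1\}$. The chain of $X$ is the single hook $[-2,3]$, with $-1,0,1,2$ all marked $\circ$, so the only fault is $-1$. We cut at $-1$ and replace the part $[-1,3]$ with its translate $[4,8]$. The hooks $[-2,-1]$ and $[4,8]$ give $X'=(9,1)\sm(5)$, which shares the word $(4,0,1,2,3)$ with $X$.
\end{eg}

\subsection{Generalised ribbon blocks}

\begin{thm}\label{ribbon}
Conjecture~\ref{conj} holds for $\calb$ if $I\neq\zp$.
\end{thm}

\begin{proof}
Write $I$ as a disjoint union of runs $\{a+1,\dots,b\}$ of consecutive residues, with $a,b+1\notin I$. For each run, $a$ and $b$ are free in every $\mu\sm\la\in\calb$, and \eqref{charge} gives
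\[
c_a(\mu)=c_a(\la)-1,\qquad c_b(\mu)=c_b(\la)+1.
\]
So either $c_a(\la)>c_b(\la)$ or $c_a(\mu)<c_b(\mu)$. Choose for each run a case of Proposition~\ref{straighten} that applies, and let $V^*\subseteq\zp$ be the union of the corresponding sets $V$, read modulo $p$. These choices depend only on $\calb$.

Given $X,Y\in\calb$, apply Proposition~\ref{straighten} to each run in turn. We obtain $X'\sim X$ and $Y'\sim Y$ such that $V^*$ fits both $X'$ and $Y'$. Any residue outside $I$ is free in both, so $X'\sim Y'$ by Lemma~\ref{fit}(2).
\end{proof}

\subsection{Belt blocks}

\begin{thm}\label{belt}
Conjecture~\ref{conj} holds for $\calb$ if $I=\zp$.
\end{thm}

\begin{proof}
Take $\mu\sm\la\in\calb$ and put $q_j=j+p\,c_j(\la)$. By \eqref{charge}, $q_j$ depends only on $\calb$ and the residue of $j$, and different residues give different values. List the residues as $r_1,\dots,r_p$ in decreasing order of $q_j$, and let $V_t=\{r_1,\dots,r_t\}$ for $0\leqslant t\leqslant p$.

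Suppose that $r_t$ is free in $X\in\calb$, and let $a$ be an integer of residue $r_t$. Since $c_a(\la)>c_{a+p}(\la)$, case (1) of Proposition~\ref{straighten} applies with $b=a+p$. For $a<j<a+p$ we have $c_j(\la)\geqslant c_a(\la)$ if and only if $q_j>q_a$, so $V$ equals $V_{t-1}$ modulo $p$. As $r_t$ remains free, we conclude that
\begin{equation}\label{normal}
X\sim X'\quad\text{for some $X'\in\calb$ such that both $V_{t-1}$ and $V_t$ fit $X'$.}
\end{equation}

Every residue $r_t$ is free in some member of $\calb$: by Lemma~\ref{count} some translate of $[a,a+p]$ is a hook of $\Ab(\la)$, and we can add the corresponding rim hook to $\la$. So \eqref{normal} provides $X_1,\dots,X_p\in\calb$ such that $V_{t-1}$ and $V_t$ fit $X_t$. The sets $V_1,\dots,V_{p-1}$ are non-empty and proper, so Lemma~\ref{fit}(1) gives
\[
X_1\sim X_2\sim\dots\sim X_p.
\]

Finally, every $X\in\calb$ has a free residue $r_t$, for example that of its node of largest content. Take $X'$ as in \eqref{normal}. Since $p\geqslant2$, at least one of $V_{t-1},V_t$ is non-empty and proper, so $X\sim X'\sim X_t$ by Lemma~\ref{fit}(1).
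\end{proof}

Theorems~\ref{ribbon} and~\ref{belt} together prove the Main Theorem.

\end{document}
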